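\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\gc}{gc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\col}{col}
\newcommand{\cR}{c_{\mathbb{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Graph coupling and sums of sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apart from its diagonal, the adjacency matrix of a graph $G$ on $n$ vertices is a real linear combination of matrices $ss^T$ with $s\in\{-1,1\}^n$. The least possible number of terms is the graph coupling number $\gc(G)$. It counts the global Ising operations needed to produce the couplings of $G$ on a trapped-ion quantum computer. Its maximum over all $n$-vertex graphs was known to lie between $n-1$ and $2.5n+2$. We determine this maximum asymptotically: every graph satisfies $\gc(G)\le 2n$, and almost every graph satisfies $\gc(G)\ge(2-o(1))n$. The lower bound allows arbitrary real coefficients and vectors in $\{-1,0,1\}^n$, so it also applies to real combinations of cliques. It is twice the largest bound obtainable from the rank. The proof rests on a dimension bound for independent integer vectors whose weighted inner product takes some value with probability bounded away from zero.
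\end{abstract}

\section{Introduction}

A vector $s\in\{-1,1\}^n$ assigns the sign $s(u)s(v)$ to each pair of vertices in $[n]$. Every graph $G$ on $[n]$ is a weighted sum of such sign patterns. That is, if $A$ is the adjacency matrix of $G$, then there are vectors $s_1,\dots,s_t\in\{-1,1\}^n$ and real numbers $w_1,\dots,w_t$ such that
\begin{equation}\label{eq:system}
\sum_{i=1}^t w_i\,s_i(u)s_i(v)=A_{uv}\qquad\text{for all }u\ne v .
\end{equation}
The smallest such $t$ is the {\em graph coupling number} $\gc(G)$. We are concerned with how large $\gc(G)$ can be in terms of $n$.

This parameter was introduced by Rajakumar, Moondra, Gard, Gupta, and Herold~\cite{RMGGH}. In their setting, each term of~\eqref{eq:system} is one global Ising operation of strength $w_i$, conjugated by bit flips on the qubits where $s_i$ is negative. By decomposing $G$ into stars, they proved that $\gc(G)\le 3n-2$. Dinpazhouh and Hicks~\cite{DH} lowered this to $2.5n+2$ and found graphs with $\gc(G)\ge n-1$. To our knowledge, these were the best bounds available, and they left the leading constant open. We show that it is $2$. In Theorem~\ref{thm:upper} we prove that $\gc(G)\le 2n$ for all graphs, and in Theorem~\ref{thm:lower} that $\gc(G)\ge(2-o(1))n$ for almost all graphs.

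One may also take the $s_i$ from $\{0,1\}^n$, so that $G$ is written as a real combination of cliques. We denote the least number of terms by $\cR(G)$. With coefficients in $\F_2$, the corresponding parameter is the subgraph complementation number of Buchanan, Purcell, and Rombach~\cite{BPR}, which is at most $n-1$ by a theorem of Alekseev and Lozin~\cite{AL}. Our bounds hold for $\cR$ as well, so almost every graph needs about $2n$ cliques over the reals.

Let $S$ be the $t\times n$ matrix with rows $s_i$, and let $W$ be the diagonal matrix of weights. For sign vectors, equation~\eqref{eq:system} says that $S^TWS=A+\tau I$, where $\tau=\sum_i w_i$. Hence
\[
\gc(G)\ge\min_{\tau\in\mathbb{R}}\rank(A+\tau I).
\]
The right side is never more than $n-1$, and a count of the matrices $S$ does no better, since there are $2^{tn}$ of them. To go further, we use the fact that the weighted inner product of two columns of $S$ is always $0$ or $1$. We show that, once a small amount of information has been revealed, this confines the columns to known cosets of a single lattice of rank at most about $t/2$, on average. If that rank is well below $n$, then few graphs can be represented.

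The main tool is Theorem~\ref{thm:dimension}, which has two close relatives. Rao and Yehudayoff~\cite{RY} proved that the inner product of independent uniform samples from two sets of sign vectors is anticoncentrated when the sets are large. We need a statement about dimension instead of size. Ben-Sasson and Ron-Zewi~\cite{BZ}, and Ben-Sasson, Lovett, and Ron-Zewi~\cite{BLZ}, used the polynomial Freiman--Ruzsa conjecture, now a theorem~\cite{GGMT}, to extract linear structure from a biased inner product over $\F_2$. We follow their idea of passing to iterated sums. However, our weights need not survive reduction modulo any fixed prime, so we measure the growth of these sums in $\Z^t$.

The paper has four further sections. Section~\ref{sec:def} fixes notation and recalls what we need about entropy. Section~\ref{sec:upper} contains the upper bounds. In Section~\ref{sec:conc}, we prove the dimension bound for random vectors. In Section~\ref{sec:lower}, we apply it to the columns of $S$ and deduce the lower bound.

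\section{Definitions and notation}\label{sec:def}

Graphs are simple, unweighted, and labelled, with vertex set $[n]=\{1,\dots,n\}$. A {\em system} of size $t$ for $G$ is a solution of~\eqref{eq:system} with real weights and with $s_i\in\{-1,0,1\}^n$. Logarithms have base $2$, and $e(x)=\exp(2\pi i x)$.

A {\em lattice} is a subgroup $\Lambda$ of $\Z^t$. We write $\det\Lambda$ for its covolume in its real span, with $\det\{0\}=1$. Note that $\det\Lambda\ge1$.

Let $X$ be a finitely supported random element of an abelian group. We write $X^{(k)}$ for the sum of $k$ independent copies of $X$, and $\widetilde X$ for the difference of two independent copies. We call $X$ {\em symmetric} if $X$ and $-X$ have the same law. Set
\[
\con(X)=\max_x\Pr[X=x],\quad \col(X)=\sum_x\Pr[X=x]^2,\quad q_k(X)=\Pr[\widetilde X^{(k)}=0].
\]
Adding an independent random element does not increase $\con$.

We denote Shannon entropy by $H$ and relative entropy by $D(Q\|\Pi)$. Besides the chain rules and the data processing inequality, we use two standard facts. First, if $Q$ is supported on an event $\mathcal E$, then $\Pi(\mathcal E)\ge2^{-D(Q\|\Pi)}$, with equality when $Q$ is $\Pi$ conditioned on $\mathcal E$. Second, if $(U_1,\dots,U_m)$ has law $Q$ with marginals $Q_i$, then
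\begin{equation}\label{eq:product}
D(Q\|\Pi_1\times\dots\times\Pi_m)=\Big(\sum_iH(U_i)-H(U_1,\dots,U_m)\Big)+\sum_iD(Q_i\|\Pi_i),
\end{equation}
and both terms on the right are nonnegative.

\section{Stars and upper bounds}\label{sec:upper}

If two vectors differ only at $v$, then their outer products differ only in the row and column of $v$. This is how stars are built from pairs of cliques in the vertex cover bound of~\cite{BPR}. For sign vectors, the difference is a spanning star with signed edges, so we let two stars share each pair of vertices.

\begin{thm}\label{thm:upper}
Every graph $G$ on $n$ vertices satisfies $\gc(G)\le2n$ and $\cR(G)\le2n$.
\end{thm}

\begin{proof}
For $u\ne v$, let $y_v(u)=1$ if $uv$ is an edge or $u<v$, and let $y_v(u)=-1$ otherwise. Let $s_v^+$ and $s_v^-$ be the extensions of $y_v$ which equal $1$ and $-1$ at $v$. Give them weights $1/4$ and $-1/4$, respectively. The total weight on the pair $uv$ is $(y_v(u)+y_u(v))/2$, which is $1$ for an edge and $0$ for a non-edge.

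For cliques, let $B_v$ be the set of neighbors of $v$ which are smaller than $v$. Give the indicator of $B_v\cup\{v\}$ weight $1$ and the indicator of $B_v$ weight $-1$.
\end{proof}

\begin{ex}\label{ex:columns}
In the first construction, the column of $S$ belonging to $u$ has equal entries in rows $s_v^+$ and $s_v^-$ for all $v\ne u$. Thus, up to a translation which does not depend on $G$, every column lies in the same subspace of dimension $t/2$. We will see that every family of systems of linear size behaves approximately in this way.
\end{ex}

\section{Bilinear forms and concentration}\label{sec:conc}

We estimate $q_k(X)$ from both sides. A concentrated bilinear form gives a lower bound, and being spread over a lattice of large rank gives an upper bound. Two primes appear: a large prime $P$, modulo which the form is defined, and a fixed prime $p$, which is used only to study lattices.

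\subsection{Bilinear forms}

\begin{lemma}\label{lem:fourier}
Fix a positive integer $r$ and a real $c>0$. Let $k=\lfloor\sqrt t\rfloor$, let $P\ge t$ be prime, and let $W$ be an invertible diagonal $t\times t$ matrix over $\F_P$. Let $X$ and $Y$ be independent random vectors in $\{-r,\dots,r\}^t$. If $X^TWY$ takes some value in $\F_P$ with probability at least $c$, then
\[
q_k(X)\,q_k(Y)\ge k^{-t/2}\,2^{-O(t)},
\]
where the implied constant depends only on $r$ and $c$.
\end{lemma}

\begin{proof}
The Euclidean norms $\|X\|$ and $\|Y\|$ each take at most $R=r^2t+1$ values. After discarding values of probability less than $c/4R$, we find a pair of values conditional on which $X^TWY$ takes some value with probability at least $c/2$. This conditioning increases each $q_k$ by a factor of at most $(4R/c)^{2k}=2^{O(t)}$. Halving $c$, we may therefore assume that both norms are constant.

Define $\phi(\xi)=\E\,e(\xi\cdot X)$ and $\psi(\xi)=\E\,e(\xi\cdot Y)$ on the torus $\mathbb{R}^t/\Z^t$, so that $q_k(X)=\int|\phi|^{2k}$ and $q_k(Y)=\int|\psi|^{2k}$. Let $g$ be an independent Gaussian vector with mean zero and covariance $I/k$. Since $\|X\|$ is constant,
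\[
\E\,\phi(\xi+g)=\exp(-2\pi^2\|X\|^2/k)\,\phi(\xi).
\]
By Jensen's inequality,
\begin{equation}\label{eq:smooth}
|\phi(\xi)|^j\le2^{O(t)}\,\E|\phi(\xi+g)|^j\qquad\text{for }j\in\{k,2k\},
\end{equation}
and the same holds for $\psi$.

Put $u_m=\exp(-2\pi^2m^2/k)$. Modulo $1$, each coordinate of $g$ has density $\Gamma(x)=\sum_{m\in\Z}u_me(mx)$. As $\Gamma$ is even and nonnegative, we have, for all real $\omega$ and $\eta$,
\begin{equation}\label{eq:kernel}
\sum_{a\in\Z}u_a\Gamma(\eta-a\omega)=\sum_{m\in\Z}u_m\Gamma(m\omega)e(m\eta)\le\sum_{m\in\Z}u_m\Gamma(m\omega)=:M(\omega).
\end{equation}
The average of $M$ over $\{0,1/P,\dots,(P-1)/P\}$ is
\[
\sum_{P\mid am}u_au_m\le2\Big(\sum_{P\mid m}u_m\Big)\Big(\sum_au_a\Big)=O(\sqrt k).
\]

Represent the diagonal entries of $W$ by integers $w_i$. Choose $\theta$ uniformly from $\{0,\dots,P-1\}$, and let $\Omega$ be the diagonal matrix with entries $\omega_i=\theta w_i/P$. By Fourier inversion, the average over $\theta$ of $|\E\,e(X^T\Omega Y)|$ is at least $c$. So this quantity is at least $c/2$ for at least a $c/2$ fraction of $\theta$. Since each $w_i$ is nonzero modulo $P$, Markov's inequality gives $\sum_iM(\omega_i)=O(t\sqrt k)$ for all but a $c/4$ fraction of $\theta$. Fix $\theta$ with both properties. By the inequality of arithmetic and geometric means,
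\begin{equation}\label{eq:M}
\prod_iM(\omega_i)\le k^{t/2}\,2^{O(t)}.
\end{equation}

Let $\beta=\widetilde Y^{(k)}$. Then
\[
\E\,\phi(\Omega\beta)=\E|\psi(\Omega X)|^{2k}\ge|\E\,e(X^T\Omega Y)|^{2k}\ge(c/2)^{2k},
\]
and so $\E|\phi(\Omega\beta)|^k\ge(c/2)^{2k^2}\ge2^{-O(t)}$. Let $f$ be the density of $\Omega\beta+g$ on the torus. By~\eqref{eq:smooth}, we have $\int|\phi|^kf\ge2^{-O(t)}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
q_k(X)\int f^2\ge2^{-O(t)}.
\end{equation}
The Fourier coefficient of $f$ at $\alpha\in\Z^t$ is $|\psi(\Omega\alpha)|^{2k}\prod_iu_{\alpha_i}$, which lies in $[0,1]$. Using Parseval's identity and then~\eqref{eq:smooth},
\begin{align*}
\int f^2&\le\sum_\alpha|\psi(\Omega\alpha)|^{2k}\prod_iu_{\alpha_i}\\
&\le2^{O(t)}\int|\psi(\eta)|^{2k}\prod_i\Big(\sum_{a}u_a\Gamma(\eta_i-a\omega_i)\Big)\,d\eta .
\end{align*}
By~\eqref{eq:kernel} and~\eqref{eq:M}, this is at most $2^{O(t)}k^{t/2}q_k(Y)$. Substituting into~\eqref{eq:CS} finishes the proof.
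\end{proof}

\subsection{Sums modulo a small prime}

In this subsection $p$ is fixed, and implied constants may depend on it. We quote two results. The first is the weighted Balog--Szemer\'edi--Gowers theorem, a form of the flattening lemma of Bourgain and Gamburd, stated here for abelian groups. The second is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao.

\begin{thm}\label{thm:BSG}{\rm\cite[Lemma 1.4.1]{Tao}}
Let $Z$ be a symmetric random element of a finite abelian group, and let $K\ge2$. If $\col(Z^{(2)})\ge\col(Z)/K$, then there is a set $B$ with $|B+B|\le K^{O(1)}|B|$ and $|B|\le K^{O(1)}/\col(Z)$ such that $Z$ lies in some translate of $B$ with probability at least $K^{-O(1)}$.
\end{thm}

\begin{thm}\label{thm:PFR}{\rm\cite{GGMT}}
If $B$ is a nonempty subset of a finite vector space over $\F_p$ and $|B+B|\le K|B|$, then $B$ is covered by $(2K)^{O(1)}$ cosets of a subspace of cardinality at most $|B|$.
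\end{thm}

\begin{lemma}\label{lem:onestep}
Let $Z$ be a symmetric random element of a finite vector space over $\F_p$. Suppose that $k\ge256$ and $\con(Z^{(k)})\ge2^{-L}$, and put $L'=1+L/\log k$. Then there is a subspace $V$ such that
\[
\log|V|\le L+O(L')\qquad\text{and}\qquad\con\big((Z\bmod V)^{(\lfloor\sqrt k\rfloor)}\big)\ge2^{-O(L')}.
\]
\end{lemma}

\begin{proof}
If $2j\le k$, then $\col(Z^{(j)})\ge\con(Z^{(2j)})\ge2^{-L}$ by the Cauchy--Schwarz inequality. This applies to $j=2^i\lfloor\sqrt k\rfloor$ for $0\le i\le s$, where $s=\lfloor\frac12\log k\rfloor-1\ge\frac14\log k$. Hence one of these $j$ satisfies $\col(Z^{(2j)})\ge2^{-L/s}\col(Z^{(j)})$. Apply Theorem~\ref{thm:BSG} to $Z^{(j)}$ with $K=2^{1+L/s}$, and then Theorem~\ref{thm:PFR}. We obtain a subspace $V$ of the stated size, some coset of which contains $Z^{(j)}$ with probability at least $2^{-O(L')}$. Since $j\ge\lfloor\sqrt k\rfloor$, the result follows.
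\end{proof}

We will need to afford a logarithmic number of losses, so we apply Lemma~\ref{lem:onestep} twice. For the rest of the paper, let
\[
b=t/(\log t)^{3/2}.
\]

\begin{cor}\label{cor:modp}
Fix $\varepsilon,\eta>0$, and let $t$ be sufficiently large. Let $Z$ be a symmetric random element of $\F_p^\rho$, where $\rho\le t$. Suppose that $Z$ lies in each affine subspace of codimension at least $\varepsilon t$ with probability less than $2^{-b}$. Then $\con(Z^{(j)})\le p^{-(\rho-2\varepsilon t)}$ for all $j\ge t^\eta$.
\end{cor}

\begin{proof}
Suppose not. Lemma~\ref{lem:onestep}, with $k=\lceil t^\eta\rceil$ and $L=(\rho-2\varepsilon t)\log p$, gives a subspace $V$ of dimension at most $\rho-2\varepsilon t+O(t/\log t)$. Apply the lemma again to $Z\bmod V$, with $\lfloor\sqrt k\rfloor$ summands and $L=O(t/\log t)$. This enlarges $V$ by $O(t/\log t)$ dimensions and produces a coset which contains $Z$ with probability at least $2^{-O(t/\log^2t)}$. For large $t$, this contradicts the hypothesis.
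\end{proof}

\subsection{Sums in a lattice}

Let $X$ be a finitely supported random vector taking values in a coset of a lattice $\Lambda\subseteq\Z^t$. We say that $X$ is {\em $(p,\varepsilon)$-spread} in $\Lambda$ if
\[
\con(X\bmod\Lambda')<2^{-b}
\]
for every lattice $\Lambda'$ with $p\Lambda\subseteq\Lambda'\subseteq\Lambda$ and $|\Lambda/\Lambda'|\ge p^{\varepsilon t}$. The next lemma shows that sums of a spread vector disperse at nearly the rate of a random walk whose dimension is $\rank\Lambda$.

\begin{lemma}\label{lem:growth}
For every $0<\varepsilon<1$, there is a prime $p$ such that the following holds for all sufficiently large $t$. If $k=\lfloor\sqrt t\rfloor$ and $X$ is $(p,\varepsilon)$-spread in a lattice $\Lambda\subseteq\Z^t$ of rank $\rho$, then
\[
q_k(X)\le k^{-(\rho-3\varepsilon t)/2}.
\]
\end{lemma}

\begin{proof}
Choose $p$ so large that, with $N=p^2+p+1$,
\begin{equation}\label{eq:p}
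\frac{N-1}{N}\cdot\frac{\log p}{\log(p+1)}\ge1-\frac\varepsilon4 .
\end{equation}
Let $\sigma=\rho-2\varepsilon t$, which we may assume is positive, and let $L=-\log q_k(X)$. Let $\Pi$ be the law of $k$ independent copies $Z_1,\dots,Z_k$ of $\widetilde X$, and let $Q$ be $\Pi$ conditioned on $Z_1+\dots+Z_k=0$. Then $Q$ is exchangeable and $D(Q\|\Pi)=L$. All entropies in this proof are taken under $Q$.

Write $h(j)=H(Z_1+\dots+Z_j)$, and let $D_j$ be the relative entropy of $Q$ with respect to $\Pi$ on the first $j$ terms. Applying~\eqref{eq:product} to $\lfloor k/j\rfloor$ disjoint blocks gives $D_j\le2jL/k$. Under $Q$, the sum of the first $j$ terms is determined both by those terms and by the remaining ones. So $h(j)$ is at most the mutual information between these two groups, and~\eqref{eq:product} gives
\begin{equation}\label{eq:hupper}
h(j)\le L.
\end{equation}

Let $j_0=\lceil k^{\varepsilon/4}\rceil$. Corollary~\ref{cor:modp} applies to $\widetilde X$ in $\Lambda/p\Lambda$. Thus, for $j\ge j_0$, each value of $Z_1+\dots+Z_j$ modulo $p\Lambda$ has probability at most $p^{-\sigma}$ under $\Pi$. By data processing,
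\begin{equation}\label{eq:hmod}
H(Z_1+\dots+Z_j\bmod p\Lambda)\ge\sigma\log p-D_j .
\end{equation}

Let $B$ be the $N\times N$ incidence matrix of the projective plane over $\F_p$. Each row has $p+1$ ones, and $BB^T=pI+J$, where $J$ is the all-ones matrix. Hence $B$ is invertible over $\mathbb{Q}$, while its rank modulo $p$ is at most $(N+1)/2$ by Sylvester's inequality. Order the rows so that each of the last $(N-1)/2$ is a combination of earlier rows modulo $p$.

Suppose that $j_0\le j\le k/N$. Let $U_1,\dots,U_N$ be the sums of $N$ disjoint blocks of $j$ terms, and let $T_a=\sum_iB_{ai}U_i$. The $T_a$ determine the $U_i$, so, by~\eqref{eq:product},
\[
H(T_1,\dots,T_N)=H(U_1,\dots,U_N)\ge Nh(j)-D_{Nj}.
\]
On the other hand, each $T_a$ has entropy $h((p+1)j)$, and each of the last $(N-1)/2$ is determined modulo $p\Lambda$ by its predecessors. The chain rule and~\eqref{eq:hmod} give
\[
H(T_1,\dots,T_N)\le Nh((p+1)j)-\frac{N-1}{2}\,(\sigma\log p-D_{Nj}).
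\]
Together, these imply that
\[
h((p+1)j)\ge h(j)+\frac{N-1}{2N}\,\sigma\log p-D_{Nj}.
\]

We sum this inequality over $j=j_0(p+1)^i$ for $0\le i<s$, where
\[
s=\big\lfloor(1-\varepsilon/2)\log k/\log(p+1)\big\rfloor.
\]
Every such $j$ is at most $2k^{1-\varepsilon/4}$, so the terms $D_{Nj}$ add up to $o(L)$. By~\eqref{eq:hupper} and~\eqref{eq:p},
\[
(1+o(1))L\ge s\,\frac{N-1}{2N}\,\sigma\log p\ge\Big(1-\frac{3\varepsilon}{4}-o(1)\Big)\frac\sigma2\log k.
\]
Since $\sigma\le t$, it follows that $L\ge\frac12(\sigma-\varepsilon t)\log k$ for large $t$.
\end{proof}

We can now state the dimension bound.

\begin{thm}\label{thm:dimension}
For every $0<\varepsilon<1$, there is a prime $p$ with the following property. Fix a positive integer $r$ and a real $c>0$, and let $t$ be sufficiently large. Let $P\ge t$ be prime, and let $W$ be an invertible diagonal matrix over $\F_P$. Let $X,Y\in\{-r,\dots,r\}^t$ be independent and $(p,\varepsilon)$-spread in lattices of ranks $\rho$ and $\rho'$. If $X^TWY$ takes some value with probability at least $c$, then
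\[
\rho+\rho'\le(1+7\varepsilon)t.
\]
\end{thm}

\begin{proof}
Lemmas~\ref{lem:fourier} and~\ref{lem:growth} give $k^{-(\rho+\rho'-6\varepsilon t)/2}\ge k^{-t/2}2^{-O(t)}$. Therefore $\rho+\rho'\le(1+6\varepsilon)t+O(t/\log t)$.
\end{proof}

\begin{ex}
Let $t$ be even, and let $X$ and $Y$ be independent vectors of the form $(x,x)$, with $x$ uniform in $\{0,1\}^{t/2}$. If the first half of the weights are $1$ and the rest are $-1$, then $X^TWY=0$ and $\rho+\rho'=t$. So the bound is asymptotically sharp. It is also essential that $P$ is large. Two uniform vectors in $\{0,1\}^t$ are orthogonal modulo $2$ with probability at least $1/2$, although $\rho+\rho'=2t$.
\end{ex}

\section{Lower bounds}\label{sec:lower}

We first show that any distribution of columns can be split cheaply into spread pieces, and that few graphs arise from columns lying in fixed cosets of a small subspace. We then join these two facts using Theorem~\ref{thm:dimension}.

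\subsection{Cells and cosets}

For a nonempty set $C\subseteq\Z^t$, let $\Lambda(C)$ be the lattice generated by the differences of its elements. Repeated passage to sublattices modulo a small prime, as in the next proof, is also used by Green, Manners, and Tao~\cite{GMT}.

\begin{lemma}\label{lem:cells}
Fix a prime $p$ and $\varepsilon>0$. The support of any random vector $x\in\{-1,0,1\}^t$ can be partitioned into sets, called cells, with two properties.
\begin{itemize}
\item[i.] Conditional on lying in a cell $C$, the vector $x$ is $(p,\varepsilon)$-spread in $\Lambda(C)$.
\item[ii.] The cell containing $x$ has entropy $O(t/\sqrt{\log t})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be a nonempty subset of the support which fails {\em i}. Then there is a subset $C'\subseteq C$, of relative probability at least $2^{-b}$, such that $\Lambda=\Lambda(C)$ and $\Lambda'=\Lambda(C')$ satisfy $|\Lambda/(\Lambda'+p\Lambda)|\ge p^{\varepsilon t}$. We claim that this step can be repeated only $O(\log t)$ times. Consider
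\[
\Psi(\Lambda)=\det\Lambda\,/\,(2p\sqrt t)^{\rank\Lambda}.
\]
Our lattices are generated by vectors of length at most $2\sqrt t$, so Hadamard's inequality gives $(2p\sqrt t)^{-t}\le\Psi\le1$.

Let $d=\rank\Lambda-\rank\Lambda'$, and let $\Lambda''$ be the intersection of $\Lambda$ with the real span of $\Lambda'$. Since $\Lambda/\Lambda'\cong\Z^d\oplus(\Lambda''/\Lambda')$, we have $|\Lambda''/\Lambda'|\ge p^{\varepsilon t-d}$. Adjoining $d$ short generators to $\Lambda''$ gives a sublattice of finite index in $\Lambda$, so $\det\Lambda\le(2\sqrt t)^d\det\Lambda''$. It follows that $\Psi(\Lambda')\ge p^{\varepsilon t}\Psi(\Lambda)$, which proves the claim.

Thus every nonempty subset of the support contains a set satisfying {\em i} whose relative probability is at least $2^{-O(b\log t)}$. Remove such sets one at a time until the remainder has probability less than $1/t$. This creates at most $t\,2^{O(b\log t)}$ cells. Make each remaining point a cell of its own, for which {\em i} is vacuous. The entropy of the partition is $O(b\log t)$.
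\end{proof}

\begin{lemma}\label{lem:count}
Let $W$ be a symmetric $t\times t$ matrix over $\F_P$, let $V\subseteq\F_P^t$ be a subspace of dimension at most $\rho\le n$, and fix $a_1,\dots,a_n\in\F_P^t$. Consider the graphs on $[n]$ for which there are vectors $x_u\in a_u+V$ with $x_u^TWx_v=A_{uv}$ for all $u\ne v$. There are at most
\[
(2P)^n\,2^{\binom n2-\binom{n-\rho}2}
\]
such graphs.
\end{lemma}

\begin{proof}
Orthogonality will refer to $W$. Write $V=R\oplus U$, where $R=V\cap V^\perp$. The form is nondegenerate on $U$, so we may assume that each $a_u$ is orthogonal to $U$. Write $x_u=a_u+y_u+z_u$ with $y_u\in R$ and $z_u\in U$. Let $M$ and $M_0$ be the Gram matrices of the $x_u$ and of the $a_u$.

Let $K$ be the space of $\lambda\in\F_P^n$ for which $\sum_u\lambda_ua_u$ is orthogonal to $R$. It does not depend on the graph, and its codimension is at most $\dim R$. Fix a set $I\subseteq[n]$ with $|I|\le\dim R$ and a basis of $K$ indexed by $[n]\setminus I$, in which the vector indexed by $u$ agrees with the $u$th standard basis vector outside $I$.

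Let $B$ be the matrix of the form $M-M_0$ on $K$ in this basis. On $K$, this form agrees with the Gram matrix of the $z_u$, so $\rank B\le\dim U$. Moreover, $B_{uv}-M_{uv}$ is determined by the rows of $M$ indexed by $I$. Choose a set $I'$ indexing a basis for the rows of $B$. Since $B$ is symmetric, its principal submatrix on $I'$ is invertible, and these rows determine $B$.

Consequently, $M$ is determined by the set $I'$, the diagonal of $M$, and the values $A_{uv}$ on pairs which meet $I\cup I'$. Since $|I\cup I'|\le\rho$, the bound follows.
\end{proof}

\subsection{Almost all graphs}

We count graphs first for a fixed choice of weights modulo a prime. To make a bounded number of columns nearly independent, we condition on other columns, a technique familiar from correlation rounding~\cite{RT}.

\begin{prop}\label{prop:fixed}
Fix $0<\gamma<1$, let $n$ be sufficiently large, and let $t=\lfloor(2-\gamma)n\rfloor$. Let $P$ be a prime with $t\le P\le n^3$, and let $W$ be an invertible diagonal $t\times t$ matrix over $\F_P$. Let $\mathcal G$ be the set of graphs on $[n]$ whose adjacency matrix agrees over $\F_P$, off the diagonal, with $S^TWS$ for some $S\in\{-1,0,1\}^{t\times n}$. Then
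\[
\log|\mathcal G|\le\binom n2-\frac{\gamma^2n^2}{64}.
\]
\end{prop}

\begin{proof}
Put $\varepsilon=\gamma/36$ and $\delta=\gamma^2/1024$. Take $p$ from Theorem~\ref{thm:dimension}, and fix $r$ with $2\log(2r+1)/r\le\gamma^2/256$.

Choose a uniformly random member of $\mathcal G$ and a matrix $S$ representing it, and permute the columns of $S$ uniformly at random. The resulting columns $x_1,\dots,x_n$ are exchangeable, and each has entropy at most $t\log3\le4n$. As $\mathcal G$ is closed under relabelling, the graph $G$ which they represent is uniform in $\mathcal G$. So it suffices to bound $H(G)$. We proceed in four steps.

\medskip\noindent
\underline{Step 1:} {\em We make $2r$ columns nearly independent.} The sequence
\[
a(m)=H(x_{m+1}\mid x_1,\dots,x_m)
\]
is non-increasing and lies in $[0,4n]$. Considering multiples of $2r$, we find $m\le\delta n$ with $a(m)-a(m+2r)\le8r/\delta$. Let $Z=(x_1,\dots,x_m)$, and let $y_i=x_{m+i}$ for $1\le i\le2r$. Then
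\begin{equation}\label{eq:pin}
\sum_{i=1}^{2r}H(y_i\mid Z)-H(y_1,\dots,y_{2r}\mid Z)\le K,\qquad K=16r^2/\delta.
\end{equation}
Given $Z$, the $y_i$ have a common law $\mu_Z$. Partition its support by Lemma~\ref{lem:cells}, with parameters $p$ and $\varepsilon/r$. Let $C_i$ be the cell containing $y_i$, and let $\Lambda_i=\Lambda(C_i)$. Then $H(C_i\mid Z)=o(n)$.

\medskip\noindent
\underline{Step 2:} {\em We bound the rank of $\Lambda_1+\dots+\Lambda_r$.} Given $Z$ and $C_1,\dots,C_{2r}$, let $Q$ be the conditional law of $(y_1,\dots,y_{2r})$, and let $\Pi$ be the product of the laws $\mu_Z(\,\cdot\mid C_i)$. By~\eqref{eq:pin} and the chain rule for relative entropy, $\E\,D(Q\|\Pi)\le K$. Hence $D(Q\|\Pi)\le K/\varepsilon$ with probability at least $1-\varepsilon$. Suppose that this holds, and set
\[
X=y_1+\dots+y_r,\qquad Y=y_{r+1}+\dots+y_{2r}.
\]
Under $Q$, the value $X^TWY$ counts the edges between two disjoint sets of $r$ vertices, so it lies in $\{0,\dots,r^2\}$. Under $\Pi$, it therefore takes some value with probability at least $c=2^{-K/\varepsilon}/(r^2+1)$.

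Under $\Pi$, the vectors $X$ and $Y$ are independent. We check that $X$ is $(p,\varepsilon)$-spread in $\Lambda^*=\Lambda_1+\dots+\Lambda_r$. Suppose that $p\Lambda^*\subseteq\Lambda'\subseteq\Lambda^*$ and $|\Lambda^*/\Lambda'|\ge p^{\varepsilon t}$. The images of the $\Lambda_i$ generate this quotient, so $\Lambda_i\cap\Lambda'$ has index at least $p^{\varepsilon t/r}$ in $\Lambda_i$ for some $i$. Then
\[
\con(X\bmod\Lambda')\le\con(y_i\bmod\Lambda')<2^{-b},
\]
as required. The same argument applies to $Y$.

By Theorem~\ref{thm:dimension}, the ranks of $\Lambda_1+\dots+\Lambda_r$ and $\Lambda_{r+1}+\dots+\Lambda_{2r}$ add up to at most $(1+7\varepsilon)t$, with probability at least $1-\varepsilon$. Their sum never exceeds $2t$, and they have the same distribution. Thus,
\begin{equation}\label{eq:rank}
\E\rank(\Lambda_1+\dots+\Lambda_r)\le\tfrac12(1+9\varepsilon)t\le n-\gamma n/4.
\end{equation}

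\medskip\noindent
\underline{Step 3:} {\em We find one lattice which serves for all columns.} We return to the true law of the columns. Let $\mathcal C=(Z,C_1,\dots,C_r)$. For $i\le r$, write $T_i=y_1+\dots+y_i$ and $\Lambda_{<i}=\Lambda_1+\dots+\Lambda_{i-1}$, and let $y_{>i}=(y_{i+1},\dots,y_r)$. Given $\mathcal C$, the class of $T_{i-1}$ modulo $\Lambda_{<i}$ is known, so $T_i$ determines $y_i$ modulo $\Lambda_{<i}$. Using the chain rule, and then conditioning on $y_i$ itself,
\[
H(T_i\mid\mathcal C,y_{>i})\ge H(y_i\bmod\Lambda_{<i}\mid\mathcal C,y_{>i})+H(T_{i-1}\mid\mathcal C,y_{>i-1}).
\]
These inequalities telescope, and $H(T_r)\le t\log(2r+1)$. So there is an $i$ for which
\[
H(y_i\bmod\Lambda_{<i}\mid\mathcal C,y_{>i})\le t\log(2r+1)/r\le\gamma^2n/256.
\]
Fix this $i$. Let $\Lambda=\Lambda_{<i}$, and let $Z'$ consist of $Z$ and the columns $y_j$ with $j\le r$ and $j\ne i$. Then $Z'$ determines $\Lambda$, and $(Z',C_i)$ determines $(\mathcal C,y_{>i})$. Removing $C_i$ from the conditioning costs at most $H(C_i\mid Z)=o(n)$. By exchangeability, every column $x_u$ outside $Z'$ satisfies
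\begin{equation}\label{eq:common}
H(x_u\bmod\Lambda\mid Z')\le\gamma^2n/256+o(n).
\end{equation}

\medskip\noindent
\underline{Step 4:} {\em We count.} Reveal $Z'$ and the classes of all the columns modulo $\Lambda$. By~\eqref{eq:common}, this information has entropy at most
\[
4n(\delta n+r)+\gamma^2n^2/256+o(n^2)=\gamma^2n^2/128+o(n^2).
\]
Modulo $P$, the columns now lie in known cosets of a known subspace of dimension at most $\rho=\min\{\rank\Lambda,n\}$. By Lemma~\ref{lem:count}, the remaining entropy of $G$ is at most
\[
\binom n2-\E\binom{n-\rho}2+n\log(2P).
\]
By~\eqref{eq:rank} and convexity, $\E\binom{n-\rho}2\ge\gamma^2n^2/32-n$. Altogether,
\[
H(G)\le\binom n2-\frac{\gamma^2n^2}{32}+\frac{\gamma^2n^2}{128}+o(n^2),
\]
which is stronger than required.
\end{proof}

It remains to deal with the weights. They may be far too numerous to enumerate, but Proposition~\ref{prop:fixed} depends only on their residues.

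\begin{thm}\label{thm:lower}
Fix $0<\gamma<1$, and let $n$ be sufficiently large. The proportion of graphs on $[n]$ which have a system of size at most $(2-\gamma)n$ is at most $2^{-\gamma^2n^2/100}$.
\end{thm}

\begin{proof}
Let $t=\lfloor(2-\gamma)n\rfloor$, and let $G$ be a graph with at least one edge whose smallest system has size $t_0\le t$. In this system, the weights are nonzero. The off-diagonal parts of the matrices $s_is_i^T$ are linearly independent, since otherwise a term could be eliminated. So the weights are the unique solution of some $t_0$ of the equations~\eqref{eq:system}. By Cramer's rule and Hadamard's inequality, $w_i=d_i/d_0$, where $d_0,\dots,d_{t_0}$ are nonzero integers of absolute value at most $(2n)^n$.

Each $d_i$ has at most $n$ prime factors larger than $2n$. For large $n$, there are more than $n(2n+1)$ primes between $2n$ and $n^3$, so one of them, say $P$, divides no $d_i$. Split the first term of the system into $t-t_0+1$ equal terms, and reduce modulo $P$. This places $G$ in the set $\mathcal G$ of Proposition~\ref{prop:fixed} for some pair $(P,W)$. There are only $2^{O(n\log n)}$ such pairs, and the result follows by summing over them.
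\end{proof}

Combining Theorems~\ref{thm:upper} and~\ref{thm:lower}, we obtain the asymptotic value of both parameters.

\begin{cor}\label{cor:main}
The maximum of $\gc(G)$ over graphs on $n$ vertices is $(2-o(1))n$, and $\gc(G)=(2-o(1))n$ for almost all graphs. The same statements hold for $\cR(G)$.
\end{cor}

We have not determined the order of the error term in Corollary~\ref{cor:main}. The proof also does not exhibit a graph attaining the bound. It would be interesting to find an explicit family with $\gc(G)\ge(1+c)n$ for some constant $c>0$.

\end{document}
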